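\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A parity proof of the structure theorem for graphs with no $K_{3,3}$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DeVos and Malekian determined the graphs with no $K_{3,3}$ immersion. Their description has three infinite families and 34 sporadic graphs. Both their proof and a second proof by Dvo\v{r}\'ak and Hru\v{s}ka, which does not list the small graphs, rest on a computer search through graphs with up to nine vertices.

We prove the whole theorem by hand, including the list of sporadic graphs. The graphs with at least six vertices of odd degree are handled by splitting off edges. The others are reduced to these by deleting edges between vertices of even degree.
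\end{abstract}

\section{Introduction}
\label{sec-intro}

Graphs in this paper are finite and loopless, and parallel edges are allowed. Kuratowski \cite{Kur} showed that every non-planar graph contains a subdivision of $K_5$ or $K_{3,3}$, and Wagner \cite{Wag} went on to describe the graphs with no $K_{3,3}$ minor. Our subject is the analogue of Wagner's description for immersions.

To \emph{split off} two edges $pv,vq$ is to replace them by an edge $pq$, or to delete them if $p=q$. A graph $G$ \emph{immerses} $H$ if the vertices of $H$ can be sent to distinct vertices of $G$, the \emph{terminals}, and the edges of $H$ to edge-disjoint paths between the corresponding terminals. This relation is transitive, and $G$ immerses every graph obtained from it by deletions and splits.

For $G=(V,E)$ and $\emptyset\ne X\subsetneq V$, the \emph{cut} $\delta(X)$ is the set of edges between $X$ and $V\setminus X$, and $d(X)$ is its size. The cut is \emph{nontrivial} if both sides have at least two vertices. We call $G$ \emph{admissible} if it is $3$-edge-connected and internally $4$-edge-connected, that is, every cut has size at least three and every nontrivial cut has size at least four. The study of $K_{3,3}$ immersions reduces to admissible graphs by decomposing along small cuts \cite{DM,DH}.

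Giannopoulou, Kami\'nski and Thilikos \cite{GKT} proved that an admissible graph immersing neither $K_5$ nor $K_{3,3}$ is planar and cubic or has branch-width at most $10$. DeVos and Malekian \cite{DM} then found the exact structure when only $K_{3,3}$ is excluded. It is expressed through two notions of theirs.

\begin{definition}
A \emph{doubled} path or cycle is one in which each edge has been replaced by two parallel edges. A set $X$ of $k\ge2$ vertices is a \emph{chain of sausages of order $k$} if identifying $V\setminus X$ to one vertex produces a doubled cycle. A \emph{sausage shortening} identifies two adjacent vertices of a chain of order at least three. A graph with no such chain is \emph{sausage reduced}, or just \emph{reduced}.
\end{definition}

\begin{definition}
A \emph{$(3,3)$-segmentation of width four} is an increasing sequence of sets $X$ with $d(X)=4$, each one vertex larger than the previous one, in which the first set and the complement of the last set have at most three vertices each.
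\end{definition}

The complete statement is Theorem \ref{main}. For large reduced graphs it reads as follows.

\begin{theorem}[DeVos, Malekian \cite{DM}]
\label{large}
A reduced admissible graph with at least nine vertices has no $K_{3,3}$ immersion if and only if it is planar and cubic or has a $(3,3)$-segmentation of width four.
\end{theorem}

The proof in \cite{DM} combines the two-paths theorem, two structure theorems for rooted immersions, and a computer search through the graphs on at most nine vertices. One of the rooted theorems is the subject of a separate computer-assisted paper \cite{DMW}. Dvo\v{r}\'ak and Hru\v{s}ka \cite{DH} independently found a proof which avoids \cite{DMW}, and it is the simplest earlier proof known to us. It uses a computer for graphs on six to nine vertices, and it leaves the exceptions on at most eight vertices unlisted.

The proof given here needs no computation. From the literature it uses only planar duality, the theorems of Menger and Kuratowski, and Whitney's theorem \cite{Whi} that a simple $3$-connected planar graph has the same faces in all of its embeddings. The new idea is to sort the graphs by their number of vertices of odd degree. With six or more, there are only the planar cubic graphs and two exceptions, and this is easy to prove by induction because splitting off preserves parity. Deleting an edge between two vertices of even degree creates two more of odd degree. So the result for six settles the case of four, that settles the case of two, and that settles the Eulerian case.

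Several ingredients come from the earlier proofs. Lemma \ref{planar} is due to Dvo\v{r}\'ak and Hru\v{s}ka. They also split off edges across a cut-vertex and crosswise at a vertex of degree four, as we do in Lemma \ref{split}, and the graphs $D$ and $K'_{2,4}$ below appear as exceptions in their lemmas. The use of parity in the `if' direction, the treatment of long chains of sausages, and fact \ref{f-id} below follow \cite{DM}. A relative of Lemma \ref{split} is the splitter theorem of \cite{DMS}, which also allows edge deletions and so does not control parity.

Section \ref{sec-six} treats graphs with at least six vertices of odd degree. Section \ref{sec-main} states the full theorem and proves it.

\section{Graphs with six odd vertices}
\label{sec-six}

A vertex is \emph{odd}, \emph{even} or \emph{cubic} if its degree is odd, even or three. We write $e(X,Y)$ for the number of edges between $X$ and $Y$, and $X+v$, $X-v$ for $X\cup\{v\}$, $X\setminus\{v\}$. The graph $G.X$ is obtained by identifying $X$ to one vertex and deleting loops. The following standard facts will be used freely.
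\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $d(X)$ has the parity of the number of odd vertices in $X$.
\item $d(X+v)=d(X)+d(v)-2e(v,X)$ for $v\notin X$.
\item Both $d(X\cap Y)+d(X\cup Y)$ and $d(X\setminus Y)+d(Y\setminus X)$ are at most $d(X)+d(Y)$.
\item In an admissible graph, both sides of a cut of size at most five induce connected subgraphs.
\item \label{f-id} If $G$ is admissible, so is $G.X$. If at least half of the edges at $u$ go to $v$, then $G$ immerses $G.\{u,v\}$.
\item A graph which immerses an admissible graph of the same order is admissible.
\end{enumerate}

Two graphs play a special role, and we fix labels for them. The wheel $W_5$ has the rim $12345$ and the hub $h$. The graph $D$ is the union of the two complete graphs on $\{x,y,1,2\}$ and $\{x,y,3,4\}$. The goal of this section is the next theorem.

\begin{theorem}
\label{six}
An admissible graph with at least six odd vertices and no $K_{3,3}$ immersion is planar and cubic, or is $W_5$ or $D$.
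\end{theorem}

\begin{observation}
\label{apex}
Let $G$ have six vertices. If five of them are cubic and induce a simple bipartite graph, then $G$ immerses $K_{3,3}$.
\end{observation}

\begin{proof}
The induced graph has maximum degree at most three, so it is a subgraph of $K_{2,3}$. Route each missing edge of $K_{2,3}$ through the sixth vertex. One edge remains from that vertex to each vertex in the class of size three.
\end{proof}

\begin{lemma}[Dvo\v{r}\'ak, Hru\v{s}ka \cite{DH}]
\label{planar}
A $3$-edge-connected graph $G$ with at least six vertices and no $K_{3,3}$ immersion is planar.
\end{lemma}

\begin{proof}
Since $K_{3,3}$ is cubic, $G$ has no $K_{3,3}$ minor. Suppose that $G$ contains a subdivision $K$ of $K_5$, with branch vertices $a,b,c,s,t$. If some edge of $K_5$, say $ab$, is subdivided, remove the inner vertices of its path from $K$ and let $Z$ be the component of $G-V(K)$ containing them. Otherwise let $Z$ be any component of $G-V(K)$. If $Z$ has three neighbours, we may take them to be $a,b,c$, after contracting part of a path of $K$ if necessary. Then $Z,s,t$ and $a,b,c$ give a $K_{3,3}$ minor. So we may assume that all neighbours of $Z$ lie in $\{a,b\}$.

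Take $z\in Z$ and three edge-disjoint paths through $Z$ from $z$ to $\{a,b\}$, two of which end at $a$, say. We can make the third end at $b$. Indeed, if all three end at $a$, reroute one along a path through $Z$ from their union to $b$, or append the edge $ab$ if $b$ has no neighbour in $Z$. Now extend one of the paths ending at $a$ along $K$ to $c$. This immerses $K_{3,3}$ with classes $\{z,s,t\}$ and $\{a,b,c\}$.
\end{proof}

For edges $e,f$ at a vertex $v$ of degree at least four, let $G_{ef}$ be obtained by splitting them off. If $d(v)=4$, we also split off the other two edges and delete $v$. Thus $G$ and $G_{ef}$ have the same odd vertices.

\begin{lemma}
\label{split}
Let $G\not\cong W_5$ be an admissible plane graph with at least six vertices, and let $d(v)\ge4$. Then $G_{ef}$ is admissible for some edges $e,f$ which are not consecutive around $v$. If these are parallel and $d(v)\ge5$, then $f$ may be replaced by any other edge at $v$.
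\end{lemma}

\begin{proof}
Put $k=d(v)$. For $k\ge5$ it suffices to find non-consecutive $e,f$ which lie together in no cut of size at most five other than $\delta(v)$. This gives the last assertion too, since parallel edges lie in the same cuts. If $G-v$ is disconnected, then $v$ has at least three edges to each component, and any non-consecutive edges to different components will do. So assume that $G-v$ is connected.

The dual graph is simple, each of its triangles bounds a face, and cuts of size at most five are cycles in it. The cut $\delta(v)$ is a facial cycle $F=f_0f_1\dots f_{k-1}$ with edges $e_i=f_{i-1}f_i$, indices modulo $k$. By planarity, a cycle through non-consecutive edges $e_i,e_j$ consists of these edges, a path from $f_i$ to $f_{j-1}$, and a path from $f_j$ to $f_{i-1}$.

Let $k=4$. A cycle using two opposite edges of $F$ and neither of the others has length at least six, as the dual is simple. So the corresponding cut of $G_{e_1e_3}$ has size at least four. Every other cut of $G_{e_1e_3}$ keeps its size when $v$ is put back on a suitable side. Hence $G_{e_1e_3}$ is admissible.

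Now let $k\ge5$, and suppose that any two non-consecutive edges of $F$ lie on a cycle of length at most five other than $F$. If $k=5$, the cycle through $e_{i+2}$ and $e_{i-1}$ contains a path $R_i$ from $f_{i-1}$ to $f_{i+1}$ of length at most two with no inner vertex on $F$. By planarity $R_i$ meets $R_{i+1}$, so all five paths have the same middle vertex. The five resulting triangles are faces, and so $G\cong W_5$, a contradiction.

Let $k\ge6$. The chords of $F$ do not cross, so we may assume that no chord ends at $f_0$. One of the two paths on the cycle through $e_1$ and $e_{k-2}$ is a single edge, so $f_1f_{k-3}$ is a chord. By symmetry $f_{k-1}f_3$ is a chord. These cross unless $k=6$. In that case no chord ends at $f_2$, and the same argument gives the chord $f_1f_5$. The four resulting triangles are faces, so $G$ has only five vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
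Let $G$ be a counterexample with the fewest edges. It is planar by Lemma \ref{planar}, so it is not cubic. Let $v$ have maximum degree. Then $v$ has two distinct neighbours. Take $G'=G_{ef}$ from Lemma \ref{split}, with $e,f$ not parallel if $d(v)\ge5$. If $d(v)=4$, no parallel edges are split off either, as this would leave a vertex of degree at most two. So only the degree of $v$ changes. By minimality $G'$ is planar and cubic, or is $W_5$ or $D$.

\medskip\noindent\emph{Case 1: $|V|\ge7$.}
Here $G'$ has at least seven vertices or has maximum degree at most four, so it is planar and cubic. Thus $d(v)\le5$ and all other vertices are cubic. If $G$ has parallel edges, they form a double edge $vq$ and $d(v)=5$. Then $|V|$ is even, and $G.\{v,q\}$ is a smaller counterexample. So $G$ is simple, and we may take $e=vp$ and $f=vq$ to be non-consecutive.

The plane graph $H=G-e-f$ is $G'-pq$, possibly with one edge subdivided by $v$. As $G'$ is admissible, $H$ is a subdivision of a cubic graph $H_0$ on at least four vertices which is $3$-edge-connected, and hence simple and $3$-connected. Since $G'$ is planar, Whitney's theorem shows that $p$ and $q$ lie on a common face $\Phi$ of $H$. The edges $e$ and $f$ are drawn in distinct faces $\Phi_e,\Phi_f$ of $H$, and these share an edge $R$ of $H_0$ which ends at $v$ or is subdivided by $v$. Let $P,Q$ be the edges of $H_0$ subdivided by $p,q$. Since $G$ and $G'$ are simple, $P,Q,R$ are distinct. Two faces of $H_0$ share at most one edge, so $\Phi\ne\Phi_e,\Phi_f$. Hence $\{P,Q,R\}$ is a cut of $H_0$. Adding $p$ and $q$ to its smaller side gives a nontrivial cut of size three in $G'$, a contradiction.

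\medskip\noindent\emph{Case 2: $|V|=6$.}
In an admissible graph on six vertices, the cubic vertices induce a simple triangle-free graph. So the only cubic one is $K_{3,3}$, and $G'$ is $W_5$ or $D$. If $G$ has five cubic vertices, then by Observation \ref{apex} they induce a $5$-cycle, and $G\cong W_5$. Hence the degrees above three in $G$ are $(7,5)$, $(5,5)$ or $(5,5,5)$. A vertex $z$ of degree five has two distinct neighbours, since otherwise there is a cut of size at most two. By Lemma \ref{split} and minimality, splitting off some two non-parallel edges at $z$ gives a graph $G_z$ isomorphic to $W_5$ or $D$. This excludes $(7,5)$.

For $(5,5)$, the graph $G$ arises from $W_5$ by rerouting an edge through the vertex $1$. By symmetry this edge is $34$, $h2$, $h3$ or $23$. The first choice gives $D$. For $h2$ and $h3$ split off $21,15$, and for $23$ split off $21,1h$. The five cubic vertices then induce a $4$-cycle with a pendant edge, contrary to Observation \ref{apex}.

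For $(5,5,5)$, let $a,b,c$ be the cubic vertices. Each $G_z$ is isomorphic to $D$. If $a,b,c$ are independent in $G$, then the new edge of $G_z$ joins two of them and $z$ is adjacent to the third, so $G$ contains $K_{3,3}$. So let $ab$ be an edge. In $G_z$ neither $z$ nor $c$ has an edge to $\{a,b\}$, and $ab$ is a single edge. Thus in $G$ each vertex of degree five has at most one edge to $\{a,b\}$, and $c$ has none. This gives $d(\{a,b\})\le3$, a contradiction.
\end{proof}

\section{Forbidding $K_{3,3}$}
\label{sec-main}

\subsection{Statement of the main theorem}

A \emph{strand} is a doubled path (of \emph{width} two) or a path of length two with both edges tripled (of \emph{width} three). The graph $\Theta_{ijk}$ consists of two \emph{hubs} joined by three internally disjoint doubled paths with $i$, $j$ and $k$ inner vertices. To \emph{open} a hub with three distinct neighbours is to delete it and add a triangle on them, which amounts to three splits. The graph $K'_{2,4}$ has four vertices $1,2,3,4$, each joined to a vertex $c$ by one edge and to a vertex $h$ by two. We write $H+A$ for the graph $H$ with a new copy of each edge in $A$.

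The following 34 graphs are called \emph{sporadic}.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item \label{S1} $\Theta_{222}$, $\Theta_{221}$, $\Theta_{220}$ and $\Theta_{211}$; also $\Theta_{222}$ with one or both hubs opened, and $\Theta_{221}$ with one hub opened (7 graphs).
\item \label{S2} The octahedron and $K'_{2,4}$ (2 graphs).
\item \label{S3} $W_5+A$ for a matching $A$ of $W_5$. Up to symmetry $A$ is $\emptyset$, $\{h1\}$, $\{23\}$, $\{23,45\}$, $\{h1,23\}$, $\{h1,34\}$ or $\{h1,23,45\}$ (7 graphs).
\item \label{S4} $W_5+P+A$, where $P$ is one of the paths $13$, $123$, $1h3$, and $A$ is $\emptyset$, $\{45\}$ or $\{h4\}$ and has no vertex on $P$ (8 graphs).
\item \label{S5} $D+13$, and $D+A$ for a matching $A$ of $D$ which does not match $\{x,y\}$ to $\{1,2\}$ or to $\{3,4\}$. Up to symmetry $A$ is $\emptyset$, $\{12\}$, $\{12,34\}$, $\{xy\}$, $\{xy,12\}$, $\{xy,12,34\}$, $\{x1\}$, $\{x1,34\}$ or $\{x1,y3\}$ (10 graphs).
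\end{enumerate}

\begin{description}
\item[Type 0.] $G$ is planar and cubic.
\item[Type 1.] $G$ has a $(3,3)$-segmentation of width four.
\item[Type 2.] There are disjoint sets $W,W'$ of one or two vertices each with the following property. The graph $G^*$ obtained by identifying each of them to a vertex is the internally disjoint union of two doubled paths and an edge, or of a doubled path and a strand of width three, all running from $W$ to $W'$.
\item[Type 3.] Zero or more sausage shortenings turn $G$ into a sporadic graph.
\end{description}

The first form of type 2 comprises types 2A and 2C of \cite{DM}, and the second is type 2B. Our type 3 comprises types 3 and 4 of \cite{DM}; see Section \ref{sub-cor}.

\begin{theorem}[DeVos, Malekian \cite{DM}]
\label{main}
An admissible graph with at least six vertices has no $K_{3,3}$ immersion if and only if it has type $0$, $1$, $2$ or $3$.
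\end{theorem}

For $n=|V|\ge6$, type 1 means that there are sets $X_3\subset\dots\subset X_{n-3}$ with $|X_i|=i$ and $d(X_i)=4$. We always use this form, and we call $X_3$ the \emph{head} and $V\setminus X_{n-3}$ the \emph{tail}. Their roles are symmetric. Each of them contains zero or two odd vertices, and all other vertices are even.

\subsection{Proof of the `if' direction}
\label{sub-if}

Suppose that $G$ has one of the four types and immerses $K_{3,3}$. Call the edges of the nine paths \emph{used}. Then:
\begin{enumerate}[label=(\roman*)]
\item \label{u1} a set containing $k$ terminals, $1\le k\le5$, is left by at least $2+\min\{k,6-k\}$ used edges;
\item \label{u2} every terminal is incident with an odd number of used edges.
\end{enumerate}
In a cubic graph the used edges form a subdivision of $K_{3,3}$, which excludes type 0. In type 1 some $X_i$ contains exactly three terminals, contrary to \ref{u1}.

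Next let $G$ have type 2 or be some $\Theta_{ijk}$. By \ref{u1} a strand has at most two inner terminals. If it has one, then by \ref{u2} an edge at that terminal is unused. If it has two, then the four edges leaving the segment they span are used, so an edge between them is unused. Suppose that $s$ strands have inner terminals. Cut these at the unused edges just found, and cut the others anywhere. In type 2 this cut has at most $5-s$ used edges and at most $2+s\le4$ terminals on each side. In $\Theta_{ijk}$ the bounds are $6-s$ and $1+s\le4$. So if $k\in\{3,4\}$ is the larger number of terminals on a side, the cut has at most $7-k$ used edges, whereas \ref{u1} requires $8-k$. This excludes type 2 and the graphs \ref{S1}.

By \ref{u1} a chain of sausages of order three contains a non-terminal. Identifying it with a neighbour in the chain preserves the immersion. So it remains to treat \ref{S2}--\ref{S5}. Here all six vertices are terminals, and no path passes through a vertex of degree at most four. The octahedron has no $K_{3,3}$ subgraph. In $K'_{2,4}$ all four edges at $c$ would be used, contrary to \ref{u2}. In $W_5$ the rim would be a $5$-cycle of $K_{3,3}$. In $D$ some path passes through $y$. Splitting it off there must leave an admissible graph, and the only such outcome is $W_5$.

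In the other graphs, at most one edge is used between two vertices of degree four. After deleting the superfluous edges of this kind, each of them is immersed in one of
\[
W_5+\{h1,h3\},\quad W_5+\{12,23,h4\},\quad D+xy,\quad D+\{x1,y3\},\quad D+13.
\]
All edges at cubic vertices are used. By \ref{u1}, so are the five edges of $\delta(\{1,2,3\})$ in the second graph and the five edges of $\delta(\{x,1,2\})$ in the fourth. Now \ref{u2} shows that in the first four graphs the used edges form $W_5$ or $D$. In $D+13$ the unused edges form a path from $1$ to $3$ within $\{1,3,x,y\}$. According to its length, the used edges form $D$, $W_5$ or the prism. None of these immerses $K_{3,3}$. \qed

\subsection{Small graphs}

\begin{lemma}
\label{small}
If $G$ has no $K_{3,3}$ immersion and has $W_5$ or $D$ as a spanning subgraph, then $G$ is one of the graphs \ref{S3}--\ref{S5}.
\end{lemma}

\begin{proof}
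We first record two sources of immersions.
\begin{enumerate}[label=(\arabic*),leftmargin=7mm,parsep=4pt]
\item \label{sm1} \emph{$W_5+13+e$ immerses $K_{3,3}$ unless $e\in\{14,35,45,h4,h5\}$.}

The graph $W_5+13$ has all edges between $\{1,4,h\}$ and $\{2,3,5\}$ except $24$, with $23,h1,h4$ to spare. Any further edge from $\{2,3\}$ to $\{1,4,h\}$ completes a path from $2$ to $4$. By symmetry, an edge from $\{1,2\}$ to $\{3,5,h\}$ also suffices.

The corresponding list for $W_5+14$ is $\{13,24,23,h2,h3\}$. Hence $W_5+\{14,34\}$ immerses $K_{3,3}$. The two lists are disjoint, so adding any edge to $W_5+\{13,14\}\cong D+13$ also gives an immersion.

\item \label{sm2} \emph{$D+\{x1,y2\}$, $D+\{x1,x3\}$ and $D+\{12,23\}$ immerse $K_{3,3}$.}

The graph $D$ has all edges between $\{1,3,y\}$ and $\{2,4,x\}$ except $14$ and $23$. Route these along $1x4$ and $2y3$, along $1x4$ and $2x3$, and along $12x4$ and $23$, respectively.
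\end{enumerate}

Write $G=H+A$, with $H=D$ if possible and $H=W_5$ otherwise. Then $A$ has no cycle, and no path of length at least two whose ends are adjacent in $H$. Otherwise we add the cycle to $H$, or replace an edge of $H$ by the path. The result is an admissible graph with six odd vertices and more edges than $H$, contrary to Theorem \ref{six} and the choice of $H$.

If no path of $A$ joins two vertices which are non-adjacent in $H$, then $A$ is a copy of a matching of $H$, and we are done by \ref{sm2}. So we may assume that $A$ has a path $P$ from $1$ to $3$. Then $G$ immerses $H+\{1z,z3\}$ for each inner vertex $z$ of $P$, and $H+13+e$ for each edge $e$ of $A$ outside $P$. If $H=D$, there is no such $z$ or $e$, and $G=D+13$. If $H=W_5$, then $z\in\{2,h\}$ and $e\in\{14,35,45,h4,h5\}$ by \ref{sm1}. The restriction on cycles and paths in $A$ shows that $P$ is $13$, $123$ or $1h3$, that $e\ne14,35$, that there is at most one $e$, and that it has no vertex on $P$. So $G$ is in \ref{S4}.
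\end{proof}

\begin{observation}
\label{k24}
Adding any edge to $K'_{2,4}$ creates a $K_{3,3}$ immersion.
\end{observation}

\begin{proof}
If the edge is $ch$, split off $1c,c2$. If it is $c1$, do the same and delete one edge $h1$. If it is $h1$, delete $c1$. If it is $12$, delete $c1$ and one edge $h2$. Each time we obtain five cubic vertices inducing a forest, and Observation \ref{apex} applies.
\end{proof}

\subsection{Four edge cuts}

Let $\mathcal G$ be the class of reduced admissible graphs with at least six vertices, no $K_{3,3}$ immersion, and no spanning subgraph $W_5$ or $D$. By Theorem \ref{six}, no member of $\mathcal G$ has exactly six odd vertices. Throughout this subsection $G\in\mathcal G$.

A set $X$ and its cut are \emph{tight} if the cut is nontrivial and has size four. A \emph{cubic pair} is a set of two adjacent cubic vertices, and a \emph{sausage} is a set of two vertices of degree four joined by two edges. Both are tight. Being reduced means that distinct sausages are disjoint. Two sets $X,Y$ \emph{cross} if their four \emph{corners} $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty.

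\begin{observation}
\label{cross}
Let $X,Y$ be crossing tight sets. If $d(X\cap Y)$ is even, then all four corners have $d=4$. Otherwise one of $X$, $Y$, $V\setminus X$, $V\setminus Y$ is a cubic pair.
\end{observation}

\begin{proof}
The four values of $d$ have the same parity, and those of two opposite corners sum to at most eight. If they are odd, each pair of opposite corners includes a single cubic vertex, and these two vertices form one of the four sets.
\end{proof}

Let $P$ be a path of length one or two whose ends are even and whose inner vertex, if any, is odd. We call $P$ \emph{removable} if the graph $G-P$ obtained by deleting its edges is admissible. The vertices of $P$ are odd in $G-P$, so no new sausage appears. Hence \emph{$G-P$ lies in $\mathcal G$ and has two more odd vertices than $G$.} Note that $P$ is removable provided that it has no cubic vertex, it has no edge in a tight cut, and no nontrivial cut of size five contains two of its edges. The next two lemmas supply removable paths.

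\begin{lemma}
\label{edge}
If a tight set $X$ has no odd vertex and is not a sausage, then $G[X]$ has a removable edge.
\end{lemma}

\begin{proof}
We may take $X$ minimal. Suppose that an edge $e$ of $G[X]$ lies in a tight cut $\delta(Y)$. Then either a side of this cut is a proper subset of $X$, or $X$ and $Y$ cross. In the second case $d(X\cap Y)=d(X\setminus Y)=4$, and these sets are not both singletons, as $X$ is not a sausage. In both cases $e$ leaves a tight proper subset of $X$, which is a sausage by minimality. So if $X$ contains no sausage, any edge of $G[X]$ is removable. If it contains one, then the two edges of that sausage are removable, since sausages are disjoint.
\end{proof}

A \emph{triad} is a set $T=\{x,u,w\}$ with $x$ odd, $u,w$ even, and $d(T)=5$. Its \emph{path} is an edge $uw$ if there is one, and a path $uxw$ otherwise.

\begin{lemma}
\label{triad}
The path of a triad has no cubic vertex, and it is removable unless it has an edge in a tight cut.
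\end{lemma}

\begin{proof}
This is clear for an edge, so let $u,w$ be non-adjacent. By parity $d(T-u)$ and $d(T-w)$ are at least five. So $u$ and $w$ each have at least two edges to $x$, and $x$ is not cubic. If $\delta(Z)$ is nontrivial with $x\in Z$ and $u,w\notin Z$, then $d(Z)+5\ge d(Z\setminus T)+d(\{u,w\})\ge3+8$. Thus $d(Z)\ge6$.
\end{proof}

\subsection{Four odd vertices}

\begin{lemma}
\label{four}
If $G\in\mathcal G$ has exactly four odd vertices, then $G$ has type $1$ or is $K'_{2,4}$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest edges. It has no removable path, since no member of $\mathcal G$ has six odd vertices. Call an edge \emph{loose} if it has no cubic end and lies in no tight cut. Call a tight cut \emph{proper} if neither side is a cubic pair.

\begin{enumerate}[label=(\arabic*),leftmargin=7mm,parsep=4pt]
\item \label{a1} \emph{A loose edge $ap$ with $a$ even lies in $\delta(T)$ for some triad $T$.}

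The edge is not removable, so $p$ is odd, and $G-ap$ is admissible with four odd vertices. If it has a chain of sausages of order three, this chain contains $p$ but not $a$, and is a triad of $G$. Otherwise $G-ap$ has type 1, by minimality and Observation \ref{k24}. We may assume that its head contains $a$. The head does not contain $p$, since $G$ does not have type 1, so it is a triad of $G$.

\item \label{a2} \emph{There is a proper tight cut.}

Otherwise every edge with no cubic end is loose. By Lemma \ref{triad} there is no triad, so by \ref{a1} all neighbours of even vertices are cubic. There are at least two even vertices, and their degrees sum to at most $12$. Suppose that one of them, $a$, has degree four. By admissibility it has four distinct neighbours. No two of them are adjacent, as they would form a side of a proper tight cut with $a$. Their other eight edges go to one vertex of degree eight or to two of degree four. So $G$ is $K'_{2,4}$ or $K_{3,4}$, a contradiction. Hence there are just two even vertices, both of degree six. Either one has at least four edges to some two cubic vertices, and these three vertices form a set with $d\le4$, again a contradiction.

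\item \label{a3} \emph{The odd vertices can be named $p,q,r,s$ so that the family $\mathcal L$ of tight sets containing $p,q$ but neither $r$ nor $s$ is nonempty, and every edge with no cubic end is loose or lies in the cut of a member of $\mathcal L$.}

Call a tight cut \emph{balanced} if it has two odd vertices on each side. By Lemma \ref{edge}, any other tight cut is the cut of a sausage $\{u,u'\}$. The edges $uu'$ are not removable, so they lie in a tight cut $\delta(Y)$ with $u\in Y$. This cut is balanced, since sausages are disjoint. By Observation \ref{cross} the sets $Y-u$ and $Y+u'$ are tight. So $\delta(Y)$ is proper, and the cuts of these two sets together contain $\delta(\{u,u'\})$. With \ref{a2}, this shows that a proper balanced cut exists. By Observation \ref{cross}, all proper balanced cuts divide the odd vertices in the same way. The claim follows.
\end{enumerate}

By submodularity $\mathcal L$ is closed under union and intersection. Take a maximal chain $Y_1\subset\dots\subset Y_k$ in $\mathcal L$. No member of $\mathcal L$ divides any of the parts $Y_1$, $Y_{i+1}\setminus Y_i$, $V\setminus Y_k$. So within a part every edge with no cubic end is loose. In particular the even vertices of a part are independent, and no part contains a triad. The non-negative numbers $d(Y_i+a)-4$, for $a\in Y_{i+1}\setminus Y_i$, therefore sum to $d(Y_{i+1})-4=0$, and maximality gives $|Y_{i+1}\setminus Y_i|=1$. As $G$ does not have type 1, we may assume that $X=Y_1$ has at least four vertices.

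\begin{enumerate}[label=(\arabic*),leftmargin=7mm,parsep=4pt,start=4]
\item \label{a4} \emph{Every even $a\in X$ is adjacent to both $p$ and $q$, and every $Z\subseteq X$ with $d(Z)=5$ has at most two vertices.}

Since $d(X-a)\ge6$, more than half of the edges at $a$ go to $\{p,q\}$. Suppose that more than half go to $p$. Then $d(p)>d(\{a,p\})\ge4$, so $ap$ is loose and lies in the cut of a triad by \ref{a1}. Moving $a$ across this cut gives a nontrivial cut of size at most three. So at most half go to $p$, and likewise to $q$, which proves the first assertion. The set $Z$ contains just one of $p,q$, so removing an even vertex from it does not increase $d(Z)$. If $|Z|\ge3$, such removals lead to a triad in $X$.
\end{enumerate}

Each even vertex removed from $X$ increases $d$ by at least two, so $d(\{p,q\})\ge8$, and we may assume $d(p)\ge5$. At most one even $a\in X$ has $d(\{p,a\})=5$, since two such vertices would form a triad with $p$. Choose distinct even $a,b\in X$, taking $a$ to be that vertex if it exists. The path $apb$ has loose edges and is not removable. So there is a nontrivial cut $\delta(Z)$ of size five with $a,b\in Z$ and $p\notin Z$. By \ref{a4} and the choice of $a$, the set $V\setminus Z$ is not contained in $X$. Hence $d(Z\cup X)\ge3$ and $d(Z\cap X)\le6$. An independent set containing $a$ and $b$ has $d\ge8$, so $q\in Z\cap X$. By parity $d(Z\cap X)=5$, contrary to \ref{a4}.
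\end{proof}

\subsection{Two odd vertices}

\begin{lemma}
\label{two}
Let $G\in\mathcal G$ have exactly two odd vertices $x,y$, and suppose that it does not have type $1$. Then
\begin{enumerate}[label=(\arabic*)]
\item \label{b1} every tight set avoiding $x$ and $y$ is a sausage or the complement of a cubic pair, and
\item \label{b2} $G$ has type $2$ with $|W|=|W'|=2$, $x\in W$ and $y\in W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is removable, then $G-P$ has type 1 by Lemma \ref{four} and Observation \ref{k24}. If $P$ is an edge, it runs from the head to the tail, because $G$ does not have type 1. The head and the tail are then triads of $G$.

For \ref{b1}, let $X$ be a tight set avoiding $x,y$ which is not a sausage. By Lemma \ref{edge}, $G[X]$ has a removable edge $e$. In $G-e$ the set $X$ crosses the head, with one odd vertex in each corner. It is not a cubic pair there, since it is not a sausage of $G$. So its complement is a cubic pair by Observation \ref{cross}.

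For \ref{b2}, define a \emph{frame} to be a partition of $V$ into pairs $W\ni x$ and $W'\ni y$, a nonempty set $B$, and a sequence $M=(m_1,\dots,m_k)$, such that
\begin{itemize}
\item in $G^*$ the edges meeting $B$ form a strand from $W$ to $W'$ with inner vertex set $B$, and
\item $d(W\cup\{m_1,\dots,m_i\})=5$ for $0\le i\le k$.
\end{itemize}
Here $G^*$ is formed from $W$ and $W'$ as in the definition of type 2.

\medskip\noindent\emph{Step 1: a frame exists.}
Suppose first that $G$ has a sausage $\{u,u'\}$. By \ref{b1} an edge $uu'$ is removable. In $G-uu'$ write the head as $W+u$ and the tail as $W'+u'$, where $x\in W$. In $G$ we have $d(W)\ge5=d(W+u)$, so $u$ has two edges to $W$. Likewise $u'$ has two edges to $W'$. Thus $B=\{u,u'\}$ and the sets $X_i-u$ give a frame.

Now suppose that there is no sausage. By \ref{b1}, every edge in a tight cut has a cubic end. We claim that there is a triad. This holds if two even vertices are adjacent, as the edge between them is removable. So let the even vertices be independent. If each has exactly half of its edges going to $x$, then there are eight edge-disjoint paths from $x$ to $y$. In that case no cut has size five, and any path $axb$ with even ends is removable. Otherwise, say, more than half of the edges at an even vertex $a$ go to $x$. We may assume that $x$ has another even neighbour $b$, since otherwise the other even vertices are adjacent only to $y$ and we exchange $x$ and $y$. Again $axb$ is removable: moving $a$ across a cut of size five containing both edges would give a cut of size at most three with an even vertex on each side. In $G-axb$ the head and the tail are connected, so neither contains both $a$ and $b$. The one containing $y$ is a triad of $G$, as claimed.

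By symmetry let $T=\{x,u,w\}$ be a triad. Its path $P$ is removable by Lemma \ref{triad}. Suppose that $u$ and $w$ both lie in the tail $Y$ of $G-P$. Then $P=uxw$ and $d_G(Y)=6$. So $d_G(T\cup Y)\le5+6-8$ with $|T\cup Y|=4$, which is impossible. Hence we may assume that the head contains $W=\{x,u\}$ and that the tail is $W'+w$ with $y\in W'$. Each $X_i$ has $d_G(X_i)=5$. Since $d_G(W+w)=d_G(W'+w)=5$ and $d_G(W),d_G(W')\ge5$, the vertex $w$ has at least half of its edges going to each of $W$ and $W'$. So it has exactly half going to each, and $d_G(W)=5$. The third vertex of the head receives at least two of the five edges leaving $W$, so $w$ receives two or three. Thus $B=\{w\}$ gives a frame.

\medskip\noindent\emph{Step 2: a frame with $|B|$ maximum shows that $G$ has type $2$.}
Direct the edges of $G^*-B$ along the order $W,m_1,\dots,m_k,W'$. Each $m_i$ has as many incoming as outgoing edges, and at least two of each. So these edges form a flow of value $5-t$, where $t$ is the width of the strand through $B$. If $t=3$, they form a doubled path and we are done. Let $t=2$. We are also done if $k\le1$ or if $M$ is a sausage. Suppose that neither holds.

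Of the three edges of the flow leaving $W\cup\{m_1,\dots,m_i\}$, where $1\le i<k$, at least two start at $m_i$ and at least two end at $m_{i+1}$. Hence consecutive vertices of $M$ are adjacent, and any sausage in $M$ consists of consecutive vertices. Identify each such sausage to a vertex, keeping the notation. The resulting graph is admissible, is immersed in $G$, and inherits the frame. We still have $k\ge2$, and by \ref{b1} every subset of $M$ with at least two vertices now has $d\ge6$.

Write $W=\{x,u\}$. If $u$ is adjacent to $m_1$, delete one edge $um_1$. Otherwise half of the edges at $m_1$ go to $x$, so $d(x)=d(\{x,m_1\})\ge5$, and we delete the edges of a path $uxm_1$. Do the same with $W'$ and $m_k$. The graph $H$ so obtained has minimum degree at least three, six odd vertices, and an even vertex in $B$. By Theorem \ref{six} it is not admissible. Let $\delta_H(Z)$ be a smallest nontrivial cut, so that $d_H(Z)\le3$. No vertex has more than half of its edges in this cut, since moving it would give a smaller nontrivial cut.

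Suppose first that $Z$ divides neither $W$ nor $W'$. If they lie on the same side, we may assume $Z\subseteq B\cup M$. There are no edges between $B$ and $M$, so $d_H(Z)\ge4$ if $Z$ meets $B$, and $d_H(Z)\ge6-2$ otherwise. So let $W\subseteq Z$ and $W'\cap Z=\emptyset$. The cut has at least two edges on the strand through $B$. Before the deletions it had at least three edges of the flow. It loses two of them only if $m_1\notin Z$ and $m_k\in Z$, and then some edge $m_im_{i+1}$ enters $Z$, so it had at least five. In all cases $d_H(Z)\ge4$, a contradiction.

So we may assume that $Z$ separates $x$ from $u$. Put $c=e_H(x,u)$. The degrees of $x$ and $u$ in $H$ sum to $4+2c$, and each is at least $\max\{3,2c+1\}$. Hence $c=1$, both vertices are cubic in $H$, and $xu$ is the only edge of the cut at either of them. They therefore have no common neighbour in $H$. So the two edges from $W$ to the first vertex $b$ of $B$ start at the same vertex. If this is $x$, then $d_G(x)=d_G(\{x,b\})\ge5$, so the path $uxm_1$ was deleted. But then $x$ still has an edge to $m_1$ and is not cubic in $H$. Hence both start at $u$. In the original graph $G$, then, $u$ has two edges to $b$, and its other two edges go to $\{x,m_1\}$. (If $\{m_1,m_2\}$ is a sausage of $G$, all edges from $W$ to it end at $m_1$.) Now $\{x,m_1\}$, $W'$, $B+u$ and $(m_2,\dots,m_k)$ form a frame of $G$, contrary to the maximality of $|B|$.
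\end{proof}

\subsection{No odd vertices}

\begin{lemma}
\label{zero}
If $G\in\mathcal G$ has no odd vertex, then $G$ has type $1$, is the octahedron, or is one of the graphs \ref{S1}.
\end{lemma}

\begin{proof}
Suppose that $G$ does not have type 1. It has a removable edge: any edge will do if there is no tight cut, and otherwise we apply Lemma \ref{edge} to the larger side of one. For any removable edge $xy$, the graph $G-xy$ does not have type 1, since $x$ and $y$ would lie together in its head or its tail. So Lemma \ref{two} applies to $G-xy$, say with $W=\{x,w\}$ and $W'=\{y,w'\}$. By its first part, every tight cut of $G$ is the cut of a sausage.

If $G$ is simple, each strand of $(G-xy)^*$ has at most one inner vertex. Then $G$ is a simple $4$-regular graph on six vertices, so it is the octahedron. Otherwise choose $x,y$ joined by parallel edges, forming a sausage if possible. These edges are removable. In $G-xy$ there is still an edge from $W$ to $W'$, which excludes the second form of type 2 as $|V|\ge6$. So $G^*$ consists of two edges $xy$ and two doubled paths $Q_1,Q_2$.

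Suppose that $G$ has no sausage. Then $Q_1$ and $Q_2$ have one inner vertex each, say $a$ and $b$. The simple graph underlying $G-\{a,b\}$ is the path $wxyw'$, with $xy$ as its middle edge, and $e(x,y)=2$. Such a description holds for every pair of vertices joined by parallel edges. As $\{x,y\}$ is not a sausage, we may assume $d(x)\ge6$. Then $d(W)=6$ gives $e(x,w)\ge2$, so $e(x,w)=2$ and $d(w)=4$. Since $w$ lies in no sausage, it is adjacent to both $a$ and $b$, and hence so is $x$. In the description for the pair $x,w$, the two deleted vertices must therefore be $a$ and $b$. But $xw$ is not the middle edge of $wxyw'$, a contradiction.

So $\{x,y\}$ is a sausage. If $e(x,w)=2$, then both $Q_1$ and $Q_2$ start at $w$, and we regard $w$ as a hub. Otherwise $e(x,w)=1$ and $d(w)=4$, and we may assume that $Q_2$ starts at $w$ while $Q_1$ has one edge at each of $x$ and $w$. Then $Q_1$ has an inner vertex, since otherwise $w$ and the first two inner vertices of $Q_2$ form a chain of sausages of order three. The first inner vertex of $Q_1$ forms a triangle with $x$ and $w$, and we regard this triangle as an opened hub. The same holds at $W'$. Thus $G$ arises from some $\Theta_{ijk}$ by opening at most two hubs. As $G$ is reduced, we have $i,j,k\le2$, and $|V|\ge6$ leaves the seven graphs \ref{S1}.
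\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be admissible, with $n\ge6$ vertices and no $K_{3,3}$ immersion. Suppose first that $G$ is reduced. By Lemma \ref{small} we may assume $G\in\mathcal G$. According to the number of odd vertices, Theorem \ref{six} or one of Lemmas \ref{four}, \ref{two} and \ref{zero} shows that $G$ has one of the four types.

Now let $G$ have a chain of sausages $u,z,u'$, in this order. If $n=6$, this chain shows that $G$ has type 1. Otherwise, by induction on $n$, the shortened graph $G'$ has one of the four types. It has a sausage $\{u,u'\}$, into which we insert $z$ to recover $G$. So $G'$ is not cubic, and if it has type 3, then so does $G$.

Suppose that $G'$ has type 1. If some $X_j$ separates $u$ from $u'$, then the sets $X_i$ for $i\le j$ and $X_i+z$ for $i\ge j$ form a segmentation of $G$. Otherwise we may assume that $u,u'$ lie in the head, and we take $\{u,z,u'\}$ followed by all the sets $X_i+z$.

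Finally let $G'$ have type 2. The sausage is neither $W$ nor $W'$, as $d(W)=d(W')=5$, and it does not contain the inner vertex of a strand of width three. So its two edges may be taken to lie on one of the doubled paths. Inserting $z$ lengthens that path, and $G$ has type 2.
\end{proof}

\subsection{Consequences of the main theorem}
\label{sub-cor}

Sporadic graphs and reduced graphs of type 2 have at most eight vertices. Theorem \ref{large} therefore follows from Theorem \ref{main}.

We close by matching our list with the one in \cite{DM}, which was found by computer and consists of 20 drawings for type 3 and 14 for type 4. Our 34 graphs are admissible, reduced and pairwise non-isomorphic. None is cubic, and none has a cut of size four with at least three vertices on each side. None has type 2 either. For \ref{S1} and \ref{S2} this is because a graph of type 2 has exactly two odd vertices. For the others, the argument against type 2 in Section \ref{sub-if} relies only on \ref{u1} and \ref{u2}, and these also hold for the edges of a spanning $W_5$ or $D$. By the theorem as stated in \cite{DM}, each of our graphs is thus among the 34 drawn there, and the two lists coincide. In agreement with this, exactly 20 of our graphs contain a sausage: seven in \ref{S1}, five in \ref{S3}, three in \ref{S4} and five in \ref{S5}.

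\end{document}
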